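\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,algorithm,algorithmic,cite}

\newtheorem{thm}{\textbf{Theorem}}
\newtheorem{rmk}{\textbf{Remark}}
\newtheorem{lma}{\textbf{Lemma}}
\newtheorem{defi}{\textbf{Definition}}
\newtheorem{prop}{\textbf{Proposition}}
\newtheorem{corol}{\textbf{Corollary}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\NSC}{\mathrm{NSC}}
\newcommand{\LL}{\mathrm{LL}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bT}{\bar{\mathcal{T}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Exact Tradeoff Between Service Cost and Battery Capacity in Cellular Networks with Hybrid Energy Supplies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Base stations that run on harvested energy, with or without grid backup, need batteries to absorb the randomness of the supply and of the channels. For such hybrid energy supply networks, Mao, Zhang and Letaief gave a Lyapunov algorithm whose guaranteed excess cost is of order $C^{-1/2}$ for batteries of capacity $C$. Faster orders are known for related models. In this paper, we determine the optimal tradeoff itself, for any number of base stations and every i.i.d.\ law of the channels and the bounded energy arrivals. No smoothness, uniqueness or nondegeneracy is assumed. We show that the least capacity needed for an excess cost $\varepsilon$ is given by a second-order drift-plus-penalty formula, which involves only the dual function and one matrix of second moments. The formula is exact up to a factor $1+o(1)$ whenever this capacity grows faster than $\log(1/\varepsilon)$, and for one battery it is an explicit integral. An online algorithm with no prior statistics needs only an additive constant more capacity than the best policy. We then identify the exact coefficient of $1/C$ in the optimal excess cost for every law, and the exact coefficient of $1/C^{2}$ for coupled batteries in the smooth case. For the original two-station network with Rayleigh fading and at least two users, the optimal excess cost is asymptotic to $\kappa/C^{2}$, asymptotic to $\kappa/C$, or exponentially small. We determine the case and the constant for all harvesting rates.
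\end{abstract}

\begin{IEEEkeywords}
Energy harvesting, hybrid energy supply, battery sizing, base station assignment, power control, Lyapunov optimization.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{E}{nergy} harvesting (EH) lets a cellular operator replace part of its grid consumption by solar or wind power. The supply is random, and so is the energy that a fading channel demands, so each base station (BS) needs a battery. A small battery forces the BS to buy grid energy or drop packets at bad moments, while a large one is expensive. A basic design question for hybrid energy supply (HES) networks is therefore how the lowest achievable cost depends on the battery capacity.

Mao, Zhang and Letaief \cite{MZL} studied BS assignment and power control (BAPC) in an HES network. They minimized the network service cost (NSC), which charges $\varphi_G$ per unit of grid energy and $\varphi_D$ per dropped packet. Their main theorem bounds the cost of a Lyapunov algorithm, called LBAPC, by
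\begin{equation}
\NSC_{\mathrm{LBAPC}}\le \NSC^*_\infty+\nu(\epsilon_1,\epsilon_2)+C_0/V .
\label{source}
\end{equation}
Here $\NSC^*_\infty$ is the optimum with unlimited batteries, $C_0$ is a constant, and $\epsilon_1,\epsilon_2,V$ are control parameters. With $K$ users and slots of length $\tau$, the algorithm needs a capacity $C\ge VK\varphi_D/(\epsilon_2\tau)$, and $\nu\ge\epsilon_2\tau\varphi_G$. Hence the excess term in (\ref{source}) is at least $2\sqrt{C_0K\varphi_D\varphi_G/C}$ for any choice of the parameters. We will replace (\ref{source}) by matching upper and lower bounds.

\subsection{Related Works and Motivations}
For multihop EH networks, Huang and Neely \cite{HN} obtained a gap $O(\varepsilon)$ with batteries of size $O(1/\varepsilon)$, and with size $O(\log^2(1/\varepsilon))$ when the dual function has a sharp optimum. Huang \cite{Huang} added learning to shorten the convergence time, and Yu and Neely \cite{YN} obtained the size $O(1/\varepsilon)$ with outdated state information. For one node with a smooth utility, Srivastava and Koksal \cite{SK} achieved a gap of order $(\log C)^2/C^2$. The corresponding square-root law for power and delay is due to Berry and Gallager \cite{BG}; see \cite{Neely07,CLG} for networks. More recent work on storage control treats finite-horizon regret \cite{AN,AKK}. These results concern orders of growth, and the fast rates need assumptions on the dual function or the utility.

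Exact answers are available for diffusion models. Ata, Harrison and Shepp \cite{AHS} solved drift control of a Brownian motion in an interval, and our one-battery integral is a counterpart of their formula. Lasry and Lions \cite{LaL} studied ergodic control with state constraints, which is the type of problem that defines our constants. Braverman, Gurvich and Huang \cite{BGH} bounded the error of a second-order expansion of a discounted Bellman equation under ellipticity and smoothness conditions. Such conditions are not available here. The assignments are discrete, ties can have positive probability, and the covariance of the battery increments can be singular or discontinuous in the control. Moreover, the approximation error must be small relative to a gap whose order is not known in advance.

We borrow several tools. Mollifying subsolutions on both sides of an approximation is Krylov's method \cite{Krylov}. Our rounding procedure adapts the self-balancing walk of Alweiss, Liu and Sawhney \cite{ALS}. The algorithm combines virtual energy queues, as in \cite{HN}, with dynamic programming on an empirical law, in the spirit of \cite{HJK}. We prove the versions that we need.

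\subsection{Contributions}
\begin{itemize}
\item We characterize the optimal cost with finite batteries by a function $\Gamma$ of the capacities (Theorem~\ref{main}). The bounds are nonasymptotic and hold for every i.i.d.\ law and any number of BSs. They give the required capacity up to a factor $1+o(1)$, unless that capacity is already logarithmic (Corollary~\ref{sizing}). The main new step is an integration by parts, which shows that only assignments chosen by a linear energy price enter the answer.
\item We give an online algorithm without prior statistics which, with a constant amount of extra capacity, does as well as every causal policy. Its per-time slot search has the same size as that of LBAPC.
\item We compute the exact leading term of the excess cost for coupled batteries, including critical loads (Theorem~\ref{constants}).
\item For the network of \cite{MZL} with continuous fading, we determine which decay law holds at every pair of harvesting rates (Theorem~\ref{phases}).
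\end{itemize}

Sections II and III give the model and define $\Gamma$. Section IV describes the algorithm, and Section V proves the main theorem. Section VI evaluates the constants, and Section VII concludes. Longer proofs are in the Appendix.

\section{System Model}
We use the model of \cite{MZL} with $J$ BSs. An \emph{EH-BS} draws only on its battery, while an \emph{HES-BS} can also draw on the grid. The network of \cite{MZL} has one BS of each type.

In every slot, one packet of $R$ bits arrives for each of $K$ mobile users (MUs), and it is either delivered or dropped. Delivery from BS $j$ to MU $k$ takes energy at least
\[
y_{j,k}=\big(2^{R/(W\tau)}-1\big)\sigma\tau/h_{j,k},
\]
where $h_{j,k}$ is the channel gain, $W$ the bandwidth and $\sigma$ the noise power. BS $j$ has $N_j\ge1$ orthogonal channels and can spend at most $P_j=p_j^{\max}\tau>0$ per slot. Its harvestable energy $\mathcal E_j\in[0,E_j^{\max}]$ has mean $\mu_j$. An EH-BS with $\mu_j=0$ never transmits and is removed from the network.

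The state $\omega^t$ collects all channel gains and harvestable energies, and is observed at the start of slot $t$. The states are i.i.d.\ over time. Their law is otherwise arbitrary.

An \emph{assignment} $a$ consists of disjoint sets $\mathcal S_1,\dots,\mathcal S_J$ of MUs with
\[
|\mathcal S_j|\le N_j,\qquad Y_j(a)\triangleq\sum_{k\in\mathcal S_j}y_{j,k}\le P_j .
\]
Its drop cost and its net energy vector are
\[
c(a)=\varphi_D\Big(K-\sum_j|\mathcal S_j|\Big),\qquad x(a)=\mathcal E-Y(a)\in\R^J .
\]
The weights of \cite{MZL} are absorbed in $\varphi_D,\varphi_G>0$. A minimum over $a$ always runs over the assignments that are feasible in the current state. These include the empty one.

Put $c_{\max}=K\varphi_D$ and $D=\sum_j\max\{E_j^{\max},P_j\}$. In any state, $\|x(a)\|_1\le D$ and $\|x(a)-x(a')\|_1\le D$.

Vector inequalities and the parts $b^\pm=\max\{\pm b,0\}$ are taken componentwise. A scalar added to a vector is added to each coordinate. We write $[0,\bC]$ for a box, $\Pi$ for the projection onto it, and $|\cdot|$ for the Euclidean norm.

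\section{Problem Formulation}
\subsection{Network Service Cost Minimization with Finite Batteries}
The batteries have capacities $\bC=(C_1,\dots,C_J)$ and start from $B^0=0$. In slot $t$, a causal policy chooses an assignment $a^t$, battery outputs $p^t$, grid energies $z^t\ge0$ and harvested energies $e^t$. At an EH-BS, $z^t_j=0$. The constraints are
\begin{gather*}
Y_j(a^t)\le p_j^t+z_j^t\le P_j\bm 1\{\mathcal S_j^t\ne\emptyset\},\qquad 0\le p^t\le B^t,\qquad 0\le e^t\le\mathcal E^t,\\
B^{t+1}=B^t-p^t+e^t\le\bC .
\end{gather*}
The NSC minimization (NSCM) problem is
\[
\NSC^*(\bC)=\inf\ \limsup_{T\to\infty}\frac1T\sum_{t<T}\E\Big[c(a^t)+\varphi_G\sum_jz_j^t\Big].
\]
The infimum is over all causal policies, which may be randomized and may know the law of $\omega$. Without the capacity constraint, this is problem $\mathcal P1$ of \cite{MZL}, with value $\NSC^*_\infty$.

\subsection{Problem Analysis}
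An HES-BS can obtain energy at the price $\varphi_G$. An EH-BS can obtain $\mu_j$ on average by letting the network drop all packets for one slot. Accordingly, define the price caps
\[
\Lambda_j=\begin{cases}\varphi_G&\text{for an HES-BS},\\ c_{\max}/\mu_j&\text{for an EH-BS},\end{cases}
\]
and put $\cL=[0,\Lambda]$ and $A=c_{\max}+D\|\Lambda\|_1$.

For a price vector $\lambda$, let $a_\lambda$ minimize $c(a)-\lambda\cdot x(a)$. Ties are broken by the least total energy and then by a fixed order. With $x_\lambda=x(a_\lambda)$, define
\begin{equation}
g(\lambda)=\E\big[c(a_\lambda)-\lambda\cdot x_\lambda\big],\qquad M(\lambda)=\E\big[x_\lambda x_\lambda^{\top}\big].
\end{equation}
The dual function $g$ is concave. Put $g^*=\max_{\cL}g$ and $d=g^*-g$. On $\cL$ we have $c_{\max}-A\le g\le c_{\max}$ and $0\preceq M\preceq D^2I$.

Our Lyapunov functions belong to the class
\[
\cF=\big\{L:\R^J\to\R\ :\ L(b)-L(b')\le\Lambda\cdot(b'-b)^+\ \text{for all }b,b'\big\}.
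\]
These are the functions whose slope in coordinate $j$ lies in $[-\Lambda_j,0]$.

\begin{defi}
For a convex, twice continuously differentiable $L\in\cF$, the \emph{second-order drift-plus-penalty} is
\[
\Phi_L(b)=g(\lambda)+\tfrac12\tr\big(M(\lambda)\nabla^2L(b)\big),\qquad\lambda=-\nabla L(b).
\]
The \emph{tradeoff function} is $\Gamma(\bC)=\sup_L\inf_{b\in[0,\bC]}\Phi_L(b)$, where the supremum is over all such $L$.
\end{defi}

The function $\Gamma$ is nonincreasing, and it has the following two properties.

\begin{prop}\label{basic}
For $\bC>0$ and $\theta\ge1$,
\[
0\le\Gamma(\bC)-g^*\le\frac{D^2}2\sum_j\frac{\Lambda_j}{C_j},\qquad\Gamma(\theta\bC)-g^*\le\frac{\Gamma(\bC)-g^*}\theta .
\]
\end{prop}
\begin{IEEEproof}
Linear functions give $\Gamma\ge g^*$. Also $\Phi_L\le g^*+\frac12D^2\sum_j\partial_{jj}L$, and the average of $\partial_{jj}L$ over the box is at most $\Lambda_j/C_j$. Finally, since $d\ge0$, the function $L_1(b)=L(\theta b)/\theta$ satisfies $\Phi_{L_1}(b)-g^*\ge\theta(\Phi_L(\theta b)-g^*)$.
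\end{IEEEproof}

\section{Online BS Assignment and Power Control: The LL-BAPC Algorithm}
We first relax the NSCM problem, and then use the relaxed problem to drive the \emph{learned Lyapunov BAPC} (LL-BAPC) algorithm.

\subsection{The Modified NSCM Problem}
In \cite{MZL}, energy causality is handled by forbidding small battery outputs, which creates the term $\nu$ in (\ref{source}). We instead let a virtual energy queue $b\in[0,\bC]$ buy any shortfall at the prices $\Lambda$. An assignment moves the queue to $\Pi(b+x(a))$ and costs $c(a)+\Lambda\cdot(b+x(a))^-$. We work with the dual form of this problem:
\[
\cT L(b)=\E\min_a\big[c(a)+L(b+x(a))\big],\qquad\gamma(\bC)=\sup_{L\in\cF}\ \inf_{[0,\bC]}(\cT L-L).
\]
The function $\gamma$ is nonincreasing, and $L=0$ shows that $\gamma\ge0$.

\begin{prop}\label{relax}
$\gamma(\bC)\le\NSC^*(\bC)$ and $g^*\le\NSC^*_\infty$.
\end{prop}
\begin{IEEEproof}
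Every policy satisfies $B^{t+1}\le B^t+x(a^t)+z^t$. Hence, for $L\in\cF$,
\[
c(a^t)+\Lambda\cdot z^t+L(B^{t+1})\ge c(a^t)+L(B^t+x(a^t)).
\]
Since $B^t$ is independent of $\omega^t$, the right side has mean at least $\E[\cT L(B^t)]$. Summing over $t$ gives the first claim. For the second, take $L(b)=-\lambda^*\cdot b$, where $\lambda^*$ maximizes $g$ on $\cL$. Then $\cT L-L=g^*$ and $L(B^T)\le L(B^0)$.
\end{IEEEproof}

\subsection{The LL-BAPC Algorithm}
\begin{defi}
A function $L\in\cF$ is \emph{$\eta$-balanced} on $[0,\bC]$ if $L(b)=L(\Pi b)+\Lambda\cdot b^-$ for all $b\in\R^J$, and the oscillation of $\cT L-L$ on $[0,\bC]$ is at most $\eta$.
\end{defi}

Let $L$ be such a function, let $b\in[0,\bC]$, and let $(c,x)$ come from the assignment that minimizes $c+L(b+x)$. Then
\begin{equation}
\E\big[c+\Lambda\cdot(b+x)^-+L(\Pi(b+x))-L(b)\big]=(\cT L-L)(b)\le\gamma(\bC)+\eta .
\label{drift}
\end{equation}

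\begin{lma}\label{exist}
For every $\eta>0$, finitely many value iterations on a finite grid produce an $\eta$-balanced function.
\end{lma}
\begin{IEEEproof}
For $F\in\cF$, put
\begin{equation}
F^e(b)=F(\Pi b)+\Lambda\cdot b^-=\min_{b'\in[0,\bC]}\big\{F(b')+\Lambda\cdot(b'-b)^+\big\}.
\label{ext}
\end{equation}
The two expressions agree because $(b'-\Pi b)^++b^-=(b'-b)^+$ for $b'$ in the box. Both $F\mapsto F^e$ and $\cT$ preserve $\cF$ and are nonexpansive in the supremum norm. So $L\mapsto(\vartheta\cT L)^e$ is a contraction for $0<\vartheta<1$. At its fixed point, $\cT L-L=(1-\vartheta)\cT L$ on the box, and this has oscillation at most $(1-\vartheta)\Lambda\cdot\bC$.

Multilinear interpolation from a grid of mesh $h$ also preserves the slope bounds and is nonexpansive. Inserting it in the iteration adds at most $2h\|\Lambda\|_1$ to the oscillation. The iterates converge geometrically, which proves the lemma.
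\end{IEEEproof}

Algorithm~\ref{alg} applies this construction to the observed states. Its virtual queue is $2D$ smaller than the physical battery. The rules in Steps 3 and 4 ensure that energy causality always holds.

\begin{algorithm}[h]
\caption{The LL-BAPC algorithm for capacities $\bC+2D$}\label{alg}
\begin{algorithmic}[1]
\STATE Start from $b^0=0$ and $L=0$. In each slot $t$, perform Steps 2--5.
\STATE If $t=2^i$ with $i\ge1$, form the empirical law of the first $\lceil\sqrt t\rceil$ states, with harvest means $\hat\mu_j$. Define $\hat\Lambda$ as $\Lambda$, with $\max\{\hat\mu_j,D/t\}$ in place of $\mu_j$. Replace $L$ by a $(1/i)$-balanced function on $[0,\bC]$ for this law and these caps.
\STATE If $B_j^t<P_j$ at some EH-BS, the slot is \emph{idle}. Drop all packets and set $b^{t+1}=b^t$.
\STATE Otherwise, let $a^t$ minimize $c(a)+L(b^t+x(a))$, and set $b^{t+1}=\Pi(b^t+x(a^t))$. An HES-BS with $B_j^t<P_j$ takes $Y_j(a^t)$ from the grid. Every other BS takes it from its battery.
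\STATE Each BS harvests as much energy as fits in its battery.
\end{algorithmic}
\end{algorithm}

\subsection{Solving the Per-Time Slot Problem}
The function $L$ is nonincreasing, so the exchange argument of \cite[Prop.~2]{MZL} still applies. For $J=2$, once $\mathcal S_1$ and $|\mathcal S_2|$ are fixed, BS 2 should serve the remaining MUs with the smallest $y_{2,k}$. Step 4 thus needs $O(K2^K)$ evaluations of $L$, which is the search size of LBAPC.

Step 2 works on a $J$-dimensional grid, whatever the number of MUs. For a fixed network and large $t$, it solves $\sqrt t\,(\log t)^{O(1)}$ per-time slot problems, and its output is used for $t$ slots. Its amortized cost therefore tends to zero. Unlike LBAPC, however, the algorithm must store samples and a table for $L$.

\section{Performance Analysis}
Let $\NSC_\LL(\bC)$ be the cost of the algorithm with physical capacities $\bC$. We first show that the algorithm attains the value of the modified problem. We then compare that value with $\Gamma$ through an auxiliary convex problem.

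\begin{prop}\label{achieve}
$\NSC_\LL(\bC+2D)\le\gamma(\bC)\le\NSC^*(\bC)$.
\end{prop}
\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

The auxiliary problem allows fractional assignments. Define $\bT$ as $\cT$, but with the minimum over the convex hull of the pairs $(c(a),x(a))$, and put
\[
\bar\gamma(\bC)=\sup_{L\in\cF\text{ convex}}\ \inf_{[0,\bC]}(\bT L-L).
\]
For every $L\in\cF$, the bound $x\le\mathcal E$ and the empty assignment give
\begin{equation}
c_{\max}-A\le\bT L-L\le\cT L-L\le c_{\max}\quad\text{on }\R^J .
\label{crude}
\end{equation}
In particular, $\bar\gamma\le\gamma\le c_{\max}$. Both $\bT$ and (\ref{ext}) preserve convexity. Hence the proof of Lemma~\ref{exist}, without the grid, gives convex balanced functions for $\bT$. They satisfy (\ref{drift}) with $\bT$ and $\bar\gamma$.

Fractional assignments can be rounded with a small amount of extra storage.

\begin{lma}\label{round}
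For $n\ge1$, $\ \gamma\big(\bC+32(J+1)nD\big)\le\bar\gamma(\bC)+34(J+1)^2Ane^{-n}$.
\end{lma}
\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

For later use, define $\Gamma_0$ as $\Gamma$, with $\Phi_L$ replaced by
\[
\Psi_L(b)=\E\min_a\big[c(a)+\nabla L(b)\cdot x(a)+\tfrac12x(a)^\top\nabla^2L(b)\,x(a)\big].
\]
The choice $a=a_\lambda$ shows that $\Psi_L\le\Phi_L$, so $\Gamma_0\le\Gamma$. The next lemma is the core of the analysis.

\begin{lma}\label{smooth}
Let $0<\delta\le1/10$ and $n\ge1+\ln J$. With $s=1+3\delta$ and $r=nD/\delta$,
\begin{align}
\bar\gamma(s\bC+2r)&\le\Gamma_0(\bC)+JAe^{-n},\label{up}\\
\Gamma(s\bC+2r)&\le\bar\gamma(\bC)+2JAe^{-n}.\label{low}
\end{align}
\end{lma}
\begin{IEEEproof}
See Appendix C.
\end{IEEEproof}

Inequality (\ref{low}) is the less expected one. A policy may depart from $a_\lambda$ in order to reduce the variance of its batteries, and $\Gamma$ ignores this possibility. The lemma shows that such departures save only a vanishing fraction of a large battery. We can now state the main result.

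\begin{thm}\label{main}
For every law of $\omega$, we have $\NSC^*_\infty=g^*$. Moreover, let $0<\delta\le1/10$, $n\ge1+\ln J$ and $\eta=35(J+1)^2Ane^{-n}$. If
\[
\bC'\ge(1+3\delta)\bC+\big(2/\delta+33(J+1)\big)nD,
\]
then
\begin{equation}
\NSC_\LL(\bC')\le\Gamma(\bC)+\eta\qquad\text{and}\qquad\NSC^*(\bC)\ge\Gamma(\bC')-\eta .
\label{maineq}
\end{equation}
The first inequality also holds with $\Gamma_0$ in place of $\Gamma$.
\end{thm}
\begin{IEEEproof}
Since $(J+1)n\ge2$, we have $\bC'-2D\ge s\bC+2r+32(J+1)nD$. Proposition~\ref{achieve}, Lemma~\ref{round} and (\ref{up}) then give $\NSC_\LL(\bC')\le\Gamma_0(\bC)+\eta$. By (\ref{low}) and Proposition~\ref{relax},
\[
\Gamma(\bC')\le\bar\gamma(\bC)+\eta\le\gamma(\bC)+\eta\le\NSC^*(\bC)+\eta .
\]
Letting $\bC$ and $n$ grow in the first inequality gives $\NSC^*_\infty\le g^*$, by Proposition~\ref{basic}. The reverse inequality is in Proposition~\ref{relax}.
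\end{IEEEproof}

To turn the theorem into a sizing rule, fix proportions $\ell\in(0,\infty)^J$ and let $\bC=C\ell$. Let $C^*(\varepsilon)$ be the infimum of the values beyond which $\NSC^*(C\ell)\le g^*+\varepsilon$. Define $C_\LL(\varepsilon)$ and $C_\Gamma(\varepsilon)$ in the same way from $\NSC_\LL$ and $\Gamma$. From now on, implied constants may depend on the network, the law and $\ell$.

\begin{corol}\label{sizing}
For every law, as $\varepsilon\to0$, we have $C_\LL(\varepsilon)=C^*(\varepsilon)+O(1)$ and
\begin{equation}
C^*(\varepsilon)=C_\Gamma(\varepsilon)+O\Big(\sqrt{C_\Gamma(\varepsilon)\ln(1/\varepsilon)}+\ln(1/\varepsilon)\Big).
\label{size}
\end{equation}
Thus the three capacities are asymptotically equal whenever $C^*(\varepsilon)/\ln(1/\varepsilon)\to\infty$.
\end{corol}
\begin{IEEEproof}
The first claim follows from Proposition~\ref{achieve}. Take $n=3\ln(1/\varepsilon)$, so that $\eta\le\varepsilon^2$ for small $\varepsilon$. By (\ref{maineq}),
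\[
C^*(\varepsilon)\le(1+3\delta)C_\Gamma(\varepsilon-\varepsilon^2)+O(n/\delta),\qquad
C_\Gamma(\varepsilon+\varepsilon^2)\le(1+3\delta)C^*(\varepsilon)+O(n/\delta).
\]
By Proposition~\ref{basic}, $C_\Gamma(\varepsilon\pm\varepsilon^2)=(1+O(\varepsilon))C_\Gamma(\varepsilon)=C_\Gamma(\varepsilon)+O(1)$. Now choose $\delta=\min\{1/10,\sqrt{n/C_\Gamma(\varepsilon)}\}$.
\end{IEEEproof}

\begin{corol}\label{one}
Let $J=1$ and $\ell=1$. For every law, (\ref{size}) holds with $C_\Gamma(\varepsilon)$ replaced by
\[
I(\varepsilon)=\int_0^\Lambda\frac{M(\lambda)}{2\big(\varepsilon+g^*-g(\lambda)\big)}\,\mathrm d\lambda .
\]
\end{corol}
\begin{IEEEproof}
See Appendix D.
\end{IEEEproof}

\begin{rmk}
Proposition~\ref{basic} and Corollary~\ref{sizing} give $C_\LL(\varepsilon)=O(1/\varepsilon)$ for every law, whereas (\ref{source}) requires a capacity of order $1/\varepsilon^2$. The term $\ln(1/\varepsilon)$ in (\ref{size}) cannot be removed in favor of a smaller order. Indeed, let $J=1$ and $\mathcal E_1\equiv2P_1$. Then $C^*(\varepsilon)\le P_1$. On the other hand, $M\ge P_1^2$ and $d(\lambda)\le2P_1\lambda$, so Appendix D gives $C_\Gamma(\varepsilon)=I(\varepsilon)\ge\frac14P_1\ln(1+2P_1\Lambda/\varepsilon)$.
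\end{rmk}

\section{Exact Asymptotic Results}
In this section, we evaluate the leading term of the excess cost. Let $\Delta(C)$ denote either $\NSC^*(C\ell)-\NSC^*_\infty$ or $\NSC_\LL(C\ell)-\NSC^*_\infty$. Every statement holds for both.

\subsection{General Networks}
Let $\cL^*$ be the set of maximizers of $g$ on $\cL$. Fix $\lambda^*$ in its relative interior, and put $\Sigma=M(\lambda^*)$. For a closed convex set $\cV\ni0$ and a function $Q$ on $\cV$, define
\begin{equation}
\kappa(\cV,Q)=\sup_u\ \inf_{\xi\in[0,\ell]}\Big\{\tfrac12\tr\big(\Sigma\nabla^2u(\xi)\big)-Q\big(-\nabla u(\xi)\big)\Big\}.
\label{kappa}
\end{equation}
The supremum is over convex, Lipschitz, twice continuously differentiable $u:\R^J\to\R$ with $-\nabla u\in\cV$.

\begin{thm}\label{constants}
As $C\to\infty$, the following statements hold, and the limits are finite.
\begin{enumerate}
\item For every law, $C\Delta(C)\to\kappa(\cL^*-\lambda^*,0)$. This is zero if the maximizer is unique.
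\item Let $\mathcal Q$ be the cone of feasible directions of $\cL$ at $\lambda^*$. Suppose that $M|_\cL$ is continuous at $\lambda^*$ and that, for some $\beta>1$,
\begin{equation}
g(\lambda^*+q)=g^*+v\cdot q-Q(q)+o(|q|^\beta),\qquad q\in\mathcal Q,\ q\to0 .
\label{expand}
\end{equation}
Here $Q\ge0$ is convex, continuous and positively homogeneous of degree $\beta$. Put $\cV=\{q\in\mathcal Q:v\cdot q=0\}$, and suppose that $Q>0$ on $\cV\setminus\{0\}$. Then
\[
C^{\beta/(\beta-1)}\Delta(C)\to\kappa(\cV,Q).
\]
\item If $d(\lambda)\ge a_0|\lambda-\lambda^*|$ on $\cL$ for some $a_0>0$, then $\Delta(C)\le e^{-\Omega(C)}$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
See Appendix E.
\end{IEEEproof}

In part 2, $v_jq_j\le0$ for every $j$ and $q\in\mathcal Q$, so $\cV$ is a product over the batteries. The factor is a line if $\lambda_j^*$ is interior. It is $\{0\}$ if $v_j\ne0$, as happens when a BS has surplus energy or relies on the grid. It is a half-line at a critical load. In several cases the constant is explicit.

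\begin{prop}\label{explicit}
\begin{enumerate}
\item If $\cL^*$ is a segment whose endpoints differ by $w\ne0$, then
\[
\kappa(\cL^*-\lambda^*,0)=\frac{w^\top\Sigma w}{2\sum_j|w_j|\ell_j}.
\]
\item If $\beta=2$ and $\cV$ lies in the $j$th coordinate axis, then
\[
\kappa(\cV,Q)=\Big(\frac{\pi\Sigma_{jj}}{4\ell_j}\sum_{q\in\cV,\,|q|=1}Q(q)^{-1/2}\Big)^2 .
\]
\item Let $\cV=\R^J$, $Q(q)=\frac12q^\top Hq$, and $\Sigma_{jj}>0$ for all $j$. If $(1-\varrho)\operatorname{diag}H\preceq H\preceq(1+\varrho)\operatorname{diag}H$ with $0\le\varrho<1$, then
\[
\frac{\kappa_0}{1+\varrho}\le\kappa(\cV,Q)\le\frac{\kappa_0}{1-\varrho},\qquad\kappa_0=\frac{\pi^2}2\sum_j\frac{\Sigma_{jj}^2}{H_{jj}\ell_j^2}.
\]
\end{enumerate}
\end{prop}
\begin{IEEEproof}
1) Here $u(\xi)=f(w\cdot\xi)$, where $f'$ stays in an interval of length one. The variable $w\cdot\xi$ covers an interval of length $\sum_j|w_j|\ell_j$, and the supremum of $\inf f''$ is the reciprocal of that length.

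2) Here $u$ depends only on $\xi_j$, and the claim is trivial if $\Sigma_{jj}=0$. Otherwise, the change of variables in Appendix D shows that $\kappa$ solves $\ell_j=\int_\cV\Sigma_{jj}\,\mathrm dq/(2\kappa+2Q(q))$. Evaluating the integral gives the formula.

3) The constant is nonincreasing in $H$. Multiplying $H$ by $\theta$ divides it by $\theta$, as the substitution $u\mapsto u/\theta$ shows. So we may assume that $H$ is diagonal. For
\[
u_0(\xi)=-\sum_j\frac{\Sigma_{jj}}{H_{jj}}\ln\sin\frac{\pi\xi_j}{\ell_j},
\]
the braces in (\ref{kappa}) equal $\kappa_0$ throughout the open box. For any admissible $u$, the difference $u-u_0$ has an interior maximum. There $\nabla u=\nabla u_0$ and $\nabla^2u\preceq\nabla^2u_0$, so $\kappa\le\kappa_0$. For the reverse bound, take $u_0$ for a slightly larger box, and extend each summand from $[0,\ell_j]$ to an admissible function.
\end{IEEEproof}

\subsection{The Two-Station Network with Continuous Fading}
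Consider the network of \cite{MZL}, in which BS 1 is an EH-BS and BS 2 is an HES-BS, with $K\ge2$. Assume that the $y_{j,k}$ are independent of each other and of the harvests. Assume also that each has a density that is bounded and continuous on $[0,\infty)$ and positive on $(0,\infty)$. This holds for Rayleigh, Rician and Nakagami fading.

Let $\mathcal A_0$ be the set of assignments with the fewest drops in the current state. With $P=(P_1,P_2)$, define
\[
g_0(\lambda)=\E\min_{a\in\mathcal A_0}\lambda\cdot Y(a)-\lambda\cdot\mu,\qquad
\zeta=\max\{g_0(\lambda):\lambda\ge0,\ \lambda\cdot P=\varphi_D\}.
\]
Thus $\zeta$ measures the shortage of harvested energy when the network serves as many packets as it can.

\begin{thm}\label{phases}
Under these assumptions, the following holds for every law of the harvests.
\begin{enumerate}
\item If $\zeta<0$, then $\Delta(C)\le e^{-\Omega(C)}$.
\item If $\zeta=0$, then $\cL^*$ is a segment from $0$ to some $w\ne0$, and $C\Delta(C)\to w^\top\Sigma w/(2w\cdot\ell)>0$.
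\item If $\zeta>0$, then part 2 of Theorem~\ref{constants} applies with $\beta=2$ and $v=\E Y(a_{\lambda^*})-\mu$. If $\cV\ne\{0\}$, then $C^2\Delta(C)\to\kappa(\cV,Q)\in(0,\infty)$. If $\cV=\{0\}$, then $\Delta(C)\le e^{-\Omega(C)}$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
See Appendix F.
\end{IEEEproof}

If the HES-BS buys grid energy at a positive rate even with unlimited batteries, then $v_2>0$. The constant in part 3 is then given in closed form by part 2 of Proposition~\ref{explicit}.

\section{Conclusions}
We characterized the tradeoff between service cost and battery capacity in HES networks, for every i.i.d.\ law, in terms of the dual function and the second moments of the price-optimal energy increments. An online algorithm attains the tradeoff without prior statistics. The characterization gives exact constants for coupled batteries and at critical loads.

Three questions remain. When a logarithmic capacity suffices, the algorithm is still optimal up to an additive constant, but $\Gamma$ does not give the coefficient of the logarithm. We have analyzed only the long-run cost, and not the convergence time. Finally, we have not shown that a price fixed before each slot, as in LBAPC, can attain the tradeoff for every law.

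\section*{Appendix}

\subsection*{A. Proof of Proposition \ref{achieve}}
The second inequality is in Proposition~\ref{relax}. For the first, let $o^t=(b^t+x(a^t))^-$ be the virtual purchase, and let $\tilde c^t=c(a^t)+\Lambda\cdot o^t\in[0,A]$ be the virtual cost. Both are set to zero in idle slots.

\emph{The virtual cost bounds the real cost.} Put $G_j^t=(b_j^t+2D-B_j^t)^+$. Let $r_j^t=z_j^t$ at an HES-BS, and $r_j^t=\mathcal E_j^t\bm 1\{B_j^t<P_j\}$ at an EH-BS. We claim that
\begin{equation}
G_j^{t+1}\le G_j^t-r_j^t+o_j^t .
\label{short}
\end{equation}
If $r_j^t>0$, then $B_j^t<D$, and so $G_j^t>D\ge r_j^t$. Hence the right side is nonnegative. If battery $j$ is full at time $t+1$, the left side is zero. Otherwise, the BS has harvested all of $\mathcal E_j^t$. In an idle slot, $b_j$ is then unchanged and $B_j$ grows by $\mathcal E_j^t\ge r_j^t$. In any other slot, $B_j$ grows by $x_j(a^t)+r_j^t$, and $b_j$ grows by at most $x_j(a^t)+o_j^t$. This proves (\ref{short}), and therefore $\sum_{t<T}r_j^t\le2D+\sum_{t<T}o_j^t$.

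The grid cost of slot $t$ is the sum of $\Lambda_jr_j^t$ over the HES-BSs. The expected cost of idling is at most the sum of $c_{\max}\mathbb P[B_j^t<P_j]=\Lambda_j\E r_j^t$ over the EH-BSs. So the expected real cost of the first $T$ slots is at most $2D\|\Lambda\|_1+\sum_{t<T}\E\tilde c^t$.

\emph{The virtual cost is at most $\gamma(\bC)$.} Let $L_i$, $\hat\Lambda_i$ and $\hat\cT_i$ be the function, the caps and the empirical operator used for $2^i\le t<2^{i+1}$. Almost surely, $\hat\Lambda_i\to\Lambda$. The functions $x\mapsto L_i(b+x)-L_i(b)$ on $\{\|x\|_1\le D\}$ then eventually lie in a fixed compact set of Lipschitz functions. In each state, the map $f\mapsto\min_a[c(a)+f(x(a))]$ is nonexpansive in the supremum norm. The strong law of large numbers, applied on finite nets, gives
\[
\sup_b|\hat\cT_iL_i(b)-\cT L_i(b)|\to0\quad\text{almost surely}.
\]
So the oscillation of $\cT L_i-L_i$ on the box tends to zero. Moreover, $\theta_iL_i\in\cF$ for suitable $\theta_i\to1$, and this scaling changes $\cT L_i-L_i$ by at most $|1-\theta_i|D\|\hat\Lambda_i\|_1$. Hence $\sup_{[0,\bC]}(\cT L_i-L_i)\le\gamma(\bC)+o(1)$.

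The identity in (\ref{drift}) holds for $L_i$ with the caps $\hat\Lambda_i$. Thus, throughout this period,
\[
\E\big[\tilde c^t+L_i(b^{t+1})-L_i(b^t)\mid\omega^0,\dots,\omega^{t-1}\big]\le\gamma(\bC)+\epsilon_i,
\]
where $\epsilon_i\ge0$ depends only on the samples and tends to zero almost surely. In an idle slot the left side is zero, so the bound holds there too. For any $k\le2^i$, the expected virtual cost of the first $k$ slots of the period is therefore at most
\[
k\gamma(\bC)+2^i\,\E\min\{A,\ \epsilon_i+2^{-i}\hat\Lambda_i\cdot\bC\}=k\gamma(\bC)+o(2^i),
\]
by bounded convergence. Summing over the periods completes the proof.

\subsection*{B. Proof of Lemma \ref{round}}
Fix $\eta'>0$ and a convex $\eta'$-balanced function $F$ for $\bT$ on $[0,\bC]$. Starting from $b^0=0$, let
\[
(\bar c^t,\bar x^t)=\sum_a\pi_a^t\,(c(a),x(a))
\]
minimize $c+F(b^t+x)$ over the convex hull. Put $b^{t+1}=\Pi(b^t+\bar x^t)$ and $o^t=(b^t+\bar x^t)^-$. By (\ref{drift}), the long-run average of $\E[\bar c^t+\Lambda\cdot o^t]$ is at most $\bar\gamma(\bC)+\eta'$.

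\emph{Rounding.} Put $m=8(J+1)n$ and
\[
v_a^t=\Big(\frac{x(a)-\bar x^t}{2D},\ \frac{c(a)-\bar c^t}{2c_{\max}}\Big)\in\R^{J+1}.
\]
Then $|v_a^t|\le1$ and $\sum_a\pi_a^tv_a^t=0$. We maintain an error vector $U^t$ with $U^0=0$ and $|U^t|\le m$. Draw $a^t=a$ with probability
\[
\pi_a^t\big(1-v_a^t\cdot U^t/m\big)\in[0,2\pi_a^t],
\]
and put $\tilde U^t=U^t+v^t_{a^t}$. If $|\tilde U^t|\le m$, set $U^{t+1}=\tilde U^t$ and $\chi^t=0$. Otherwise, set $U^{t+1}=0$ and $\chi^t=1$.

Condition on the whole state sequence, which fixes all $\pi_a^t$ and $v_a^t$. We show by induction that
\begin{equation}
\E\cosh(\theta\cdot U^{t+1})\le\E\cosh(\theta\cdot\tilde U^t)\le e^{2m|\theta|^2}\qquad\text{for all }|\theta|\le1 .
\label{cosh}
\end{equation}
The first inequality holds because $\cosh$ is smallest at zero. Let $V=\sum_a\pi_a^tv_a^t(v_a^t)^\top\preceq I$ and $\theta'=\theta-V\theta/m$. Since $e^z\le1+z+z^2$ for $|z|\le1$,
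\[
\E\big[e^{\theta\cdot\tilde U^t}\mid U^t\big]\le e^{\theta\cdot U^t}\big(1-\theta^\top VU^t/m+2\theta^\top V\theta\big)\le e^{\theta'\cdot U^t+2\theta^\top V\theta}.
\]
Average this over $\pm\theta$ and apply the bound for $U^t$ at $\theta'$. Since $|\theta'|^2\le|\theta|^2-\theta^\top V\theta/m$, we obtain (\ref{cosh}).

If $\chi^t=1$, some coordinate of $\tilde U^t$ exceeds $m/\sqrt{J+1}$ in absolute value. Apply (\ref{cosh}) along each coordinate axis with $|\theta|=1/(4\sqrt{J+1})$. Markov's inequality gives $\E\chi^t\le2(J+1)e^{-n}$.

\emph{Comparison.} Put $Z_j^t=b_j^t+2D(U_j^t+m)$ for $j\le J$. Then $Z^t\in[0,\bC+4mD]$, it is independent of $\omega^t$, and
\begin{align*}
Z^{t+1}&\le Z^t+x(a^t)+o^t+2D(m+1)\chi^t,\\
c(a^t)&\le\bar c^t+2c_{\max}\big(U_{J+1}^{t+1}-U_{J+1}^t+(m+1)\chi^t\big).
\end{align*}
Let $L\in\cF$ satisfy $\cT L-L\ge\gamma'$ on this larger box. Then
\begin{align*}
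\gamma'&\le\E\big[c(a^t)+L(Z^t+x(a^t))-L(Z^t)\big]\\
&\le\E\big[\bar c^t+\Lambda\cdot o^t+2(m+1)A\chi^t\big]+\E\big[L(Z^{t+1})-L(Z^t)+2c_{\max}(U_{J+1}^{t+1}-U_{J+1}^t)\big].
\end{align*}
The last expectation telescopes. Averaging over $t$ and letting $\eta'\to0$ gives
\[
\gamma'\le\bar\gamma(\bC)+4(m+1)(J+1)Ae^{-n}\le\bar\gamma(\bC)+34(J+1)^2Ane^{-n}.
\]

\subsection*{C. Proof of Lemma \ref{smooth}}
Let $\rho$ be the probability density on $\R^J$ proportional to $e^{-\delta\|\xi\|_1/D}$. Its mass outside $[-r,r]^J$ is at most $p\triangleq Je^{-n}\le1/2$. We use two properties of this kernel.

First, let $L\in\cF$ be convex and put $\bar L=\rho*L$. Then $\bar L\in\cF$ is convex, and $\nabla^2\bar L=\nabla\rho*\nabla L$ is continuous. The second differences of $L$ are nonnegative, and $\rho(\xi+x)\le e^{\delta\|x\|_1/D}\rho(\xi)$. Therefore
\begin{equation}
e^{-\delta\|x\|_1/D}\,\nabla^2\bar L(b)\preceq\nabla^2\bar L(b+x)\preceq e^{\delta\|x\|_1/D}\,\nabla^2\bar L(b).
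\label{hess}
\end{equation}
This makes the error of a second-order expansion multiplicative.

Second, if $F$ is a bounded, continuously differentiable vector field with $\operatorname{div}F\ge0$, then
\begin{equation}
\rho*\operatorname{div}F\le(\delta/D)\,\rho*\|F\|_1 .
\label{ibp}
\end{equation}
This follows by integration by parts with expanding cutoffs, since $|\partial_j\rho|=(\delta/D)\rho$.

In both parts of the proof we write $b'=r+sb$ and $L_1(b)=\bar L(b')/s$. Then $L_1\in\cF$ is convex, $\nabla L_1(b)=\nabla\bar L(b')$, and $\nabla^2L_1(b)=s\nabla^2\bar L(b')$.

\emph{Proof of (\ref{up}).} Let $L\in\cF$ be convex, with $\bT L-L\ge\gamma'$ on $[0,s\bC+2r]$. By (\ref{crude}), $\bT L-L\ge\gamma'-A$ everywhere. A minimum of averages is at least the average of the minima. So, for $b\in[0,\bC]$,
\[
(\cT\bar L-\bar L)(b')\ge\big(\rho*(\bT L-L)\big)(b')\ge\gamma'-pA .
\]
For $\|x\|_1\le D$, Taylor's formula, (\ref{hess}) and $e^\delta\le s$ give
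\[
\bar L(b'+x)-\bar L(b')\le\nabla L_1(b)\cdot x+\tfrac12x^\top\nabla^2L_1(b)x .
\]
Hence $\Psi_{L_1}\ge\gamma'-pA$ on $[0,\bC]$, which proves (\ref{up}).

\emph{Proof of (\ref{low}).} Let $L$ be as in Definition 1, and write $X=\nabla^2L$. Fix a state $\omega$ and any point $(c',x')$ of its convex hull. Let $(c(\xi),x(\xi))$ be the cost and net energy of $a_\lambda$ at $\lambda=-\nabla L(\xi)$. Put $w(\xi)=x'-x(\xi)$ and
\[
\phi(q)=\max_a\big[c'-c(a)+q\cdot(x'-x(a))\big].
\]
We have $\phi\ge0$, because $(c',x')$ is a convex combination of assignments. We claim that
\begin{equation}
\rho*(w^\top Xw)\le\delta\,\rho*\phi(\nabla L).
\label{key}
\end{equation}

To prove it, replace the maximum in $\phi$ by $k^{-1}\ln\sum_a\exp(k\,\cdot)$. The resulting function $\phi_k$ is smooth, convex and nonnegative. It tends to $\phi$ uniformly as $k\to\infty$, and $\|\nabla\phi_k\|_1\le D$. With $\phi_k$ and its derivatives evaluated at $\nabla L(\xi)$, the field $F=\phi_k\nabla\phi_k$ is bounded and satisfies
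\[
\operatorname{div}F=\nabla\phi_k^\top X\nabla\phi_k+\phi_k\tr(\nabla^2\phi_k\,X)\ge\nabla\phi_k^\top X\nabla\phi_k\ge0 .
\]
By (\ref{ibp}), $\rho*(\nabla\phi_k^\top X\nabla\phi_k)\le\delta\,\rho*\phi_k$.

As $k\to\infty$, $\nabla\phi_k$ tends to the average of $x'-x(a)$ over the assignments that are optimal at $\xi$. The gradient of a continuously differentiable function vanishes almost everywhere on its zero set. Apply this to $c(a)-c(a')+\nabla L(\xi)\cdot(x(a)-x(a'))$. It shows that, for almost every $\xi$, all tied assignments satisfy $X(x(a)-x(a'))=0$. Thus $\nabla\phi_k^\top X\nabla\phi_k\to w^\top Xw$ almost everywhere, and Fatou's lemma gives (\ref{key}).

Next, at every $\xi$,
\begin{align*}
c(\xi)+\nabla L\cdot x(\xi)&=c'+\nabla L\cdot x'-\phi(\nabla L),\\
\tfrac12x(\xi)^\top Xx(\xi)&\le\tfrac12(1+\delta)x'^\top Xx'+\tfrac12(1+1/\delta)w^\top Xw .
\end{align*}
Add these relations and convolve with $\rho$. Since $\frac12(1+1/\delta)\delta\le1$, (\ref{key}) shows that the term $-\phi$ absorbs the term in $w$. Also $\rho*X\preceq\nabla^2\bar L$, by Fatou's lemma applied to second differences. Therefore
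\begin{align*}
\Big(\rho*\big[c+\nabla L\cdot x+\tfrac12x^\top Xx\big]\Big)(b')&\le c'+\nabla\bar L(b')\cdot x'+\tfrac12(1+\delta)x'^\top\nabla^2\bar L(b')x'\\
&\le c'+L_1(b+x')-L_1(b).
\end{align*}
The last step uses (\ref{hess}) and $se^{-s\delta}\ge s-s^2\delta\ge1+\delta$. Minimizing over $(c',x')$ and taking expectations, we obtain
\[
(\bT L_1-L_1)(b)\ge(\rho*\Phi_L)(b').
\]

Let $\gamma'$ be the infimum of $\Phi_L$ on $[0,s\bC+2r]$. Since $\Phi_L\ge c_{\max}-A$ everywhere,
\[
\bar\gamma(\bC)\ge(1-p)\gamma'+p(c_{\max}-A).
\]
With $\bar\gamma(\bC)\le c_{\max}$, this gives $\gamma'\le\bar\gamma(\bC)+pA/(1-p)$, which proves (\ref{low}).

\subsection*{D. Proof of Corollary \ref{one}}
Suppose that $\Phi_L\ge g^*+\varepsilon$ on $[0,C]$. With $\lambda=-L'$, this reads
\[
1\le\frac{M(\lambda)L''}{2(\varepsilon+d(\lambda))}.
\]
Integrating over $[0,C]$ and changing variables gives $C\le I(\varepsilon)$. Thus $C_\Gamma(\varepsilon)\le I(\varepsilon)$.

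In each state, $x_\lambda$ is nondecreasing in $\lambda$. Hence $|M(\lambda)-M(\lambda')|\le2D|\E x_\lambda-\E x_{\lambda'}|$, and $M$ has at most countably many discontinuities.

Suppose that $\inf_\cL M>0$ and $C<I(\varepsilon)$. Choose $\varepsilon'>\varepsilon$ with $C<I(\varepsilon')$. The integrand of $I(\varepsilon')$ is Riemann integrable and bounded away from zero. So it has a positive continuous minorant $f$ with $\int_0^\Lambda f>C$. The equation $\mathrm d\lambda/\mathrm db=-1/f(\lambda)$ then has a solution on $[0,C]$ with values in $(0,\Lambda)$. Extend it to a continuously differentiable nonincreasing map from $\R$ to $[0,\Lambda]$, and let $L'=-\lambda$. Then $\Phi_L\ge g^*+\varepsilon'$ on $[0,C]$. Hence $C_\Gamma(\varepsilon)=I(\varepsilon)$.

Suppose instead that $M(\lambda_i)\to0$ along some sequence. The difference $x_\lambda-x_{\lambda_i}$ has a fixed sign and modulus at most $D$. Therefore
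\[
M(\lambda)\le2D|\E x_\lambda-\E x_{\lambda_i}|+2M(\lambda_i)\to2D|\E x_\lambda| .
\]
The function $d$ is convex, $0\le d\le A$, and $d'(\lambda)=\E x_\lambda$ almost everywhere. Integrating over its two monotone pieces gives $I(\varepsilon)\le2D\ln(1+A/\varepsilon)$. Both $C_\Gamma(\varepsilon)$ and $I(\varepsilon)$ are then absorbed by the error term of (\ref{size}).

\subsection*{E. Proof of Theorem \ref{constants}}
We treat parts 1 and 2 together. In part 1, put $\alpha=1$, $\cV=\cL^*-\lambda^*$ and $Q=0$. In part 2, put $\alpha=\beta/(\beta-1)$. Write $\kappa=\kappa(\cV,Q)\ge0$.

Apply Theorem~\ref{main} with $n=\sqrt C$ and $\delta=C^{-1/4}$. The capacities change by a factor $1+o(1)$, and $\eta$ decays faster than every power of $C$. So it suffices to show that
\begin{equation}
\liminf_{C\to\infty}C^\alpha\big(\Gamma(C\ell)-g^*\big)\ge\kappa\ge\limsup_{C\to\infty}C^\alpha\big(\Gamma_0(C\ell)-g^*\big).
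\label{goal}
\end{equation}
We use the substitution $L(b)=-\lambda^*\cdot b+C^{2-\alpha}u(b/C)$. It gives
\begin{equation}
\lambda=\lambda^*-C^{1-\alpha}\nabla u,\qquad C^\alpha(\Phi_L-g^*)=\tfrac12\tr\big(M(\lambda)\nabla^2u\big)-C^\alpha d(\lambda).
\label{scale}
\end{equation}

Part 1 needs one observation. Let $\mathcal U$ be the linear span of $\cL^*-\lambda^*$. The concave function $\lambda\mapsto\min_a[c(a)-\lambda\cdot x(a)]$ has constant mean on $\cL^*$, so it is almost surely affine there. An assignment that is optimal at a relative interior point is then optimal on all of $\cL^*$. Consequently, all such assignments have the same projection of $x(a)$ on $\mathcal U$. Every rule that selects among them has a second moment matrix that agrees with $\Sigma$ on $\mathcal U$.

\emph{First inequality in (\ref{goal}).} Fix $u$ as in (\ref{kappa}). In part 2, $\lambda\in\cL$ for large $C$, and (\ref{scale}) converges uniformly on $[0,\ell]$ to the braces in (\ref{kappa}). In part 1, use $\theta u$ with $0<\theta<1$. Then $\lambda$ lies in the relative interior of $\cL^*$, and the range of $\nabla^2u$ lies in $\mathcal U$. So (\ref{scale}) equals $\frac12\theta\tr(\Sigma\nabla^2u)$. Now let $\theta\to1$.

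\emph{Second inequality in (\ref{goal}).} Let $\kappa'>0$. Suppose that, along a sequence $C\to\infty$, there are functions $L_C$ with $\Psi_{L_C}\ge g^*+\kappa'C^{-\alpha}$ on $[0,C\ell]$. Let $u_C$ be their rescalings. Since $\Psi\le\Phi$,
\begin{equation}
\tfrac12D^2\tr\nabla^2u_C\ge\tfrac12\tr\big(M(\lambda)\nabla^2u_C\big)\ge\kappa'+C^\alpha d(\lambda)\quad\text{on }[0,\ell].
\label{sub}
\end{equation}

We first bound the gradients. In part 1 they are bounded by definition. In part 2, $-v\cdot q+Q(q)$ is positive on the unit sphere of $\mathcal Q$. By (\ref{expand}) and the convexity of $d$, there is $a_1>0$ with $d(\lambda)\ge a_1|\lambda-\lambda^*|^\beta$ on $\cL$. Thus $\frac12D^2\tr\nabla^2u_C\ge\kappa'+a_1|\nabla u_C|^\beta$. Multiply by $\chi^\alpha$, where $\chi\ge0$ is a smooth cutoff in the open box. Integration by parts and H\"older's inequality give
\[
\kappa'\int\chi^\alpha+a_1\int\chi^\alpha|\nabla u_C|^\beta\le\frac{\alpha D^2}2\Big(\int\chi^\alpha|\nabla u_C|^\beta\Big)^{1/\beta}\Big(\int|\nabla\chi|^\alpha\Big)^{1/\alpha}.
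\]
So $\nabla u_C$ is locally bounded in $L^\beta$, and hence locally uniformly bounded, by convexity. The same estimate bounds $\kappa'$. It uses only (\ref{sub}), so together with the first inequality in (\ref{goal}) it shows that $\kappa<\infty$. In part 1, finiteness follows from Proposition~\ref{basic}.

After adding constants and passing to a subsequence, $u_C$ converges locally uniformly in the open box to a convex function $u$. The gradients converge almost everywhere. The Hessians have locally bounded mass and converge as distributions. We claim that
\begin{equation}
-\nabla u\in\cV\ \text{ almost everywhere},\qquad\tfrac12\tr(\Sigma\nabla^2u)\ge\kappa'+Q(-\nabla u)\ \text{ as distributions}.
\label{limit}
\end{equation}

In part 2, $M(\lambda)\to\Sigma$ and
\[
C^\alpha d(\lambda)=C\,v\cdot\nabla u_C+Q(-\nabla u_C)+o(1),
\]
both locally uniformly. Here $-\nabla u_C\in\mathcal Q$, so $v\cdot\nabla u_C\ge0$. Integrating (\ref{sub}) against nonnegative test functions shows that $v\cdot\nabla u=0$ almost everywhere, and gives (\ref{limit}).

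In part 1, integrating (\ref{sub}) gives $\int d(\lambda)\,\mathrm d\xi=O(1/C)$, so $-\nabla u\in\cV$ almost everywhere. By optimality, $g$ has a supergradient $v$ at $\lambda^*$ with $v\cdot(\lambda-\lambda^*)\le0$ on $\cL$. Consider the randomized rules that select among the assignments optimal at $\lambda^*$. Their vectors $-\E x$ form a compact convex set. This set is the superdifferential of $g$ at $\lambda^*$, since in every direction $q$ both have the minimum inner product $g'(\lambda^*;q)$. Choose a rule with $-\E x=v$, and let $\Sigma'$ be its second moment matrix. Using this rule in the definition of $\Psi$ gives
\[
g^*+\frac{\kappa'}C\le g^*+v\cdot(\lambda-\lambda^*)+\frac1{2C}\tr(\Sigma'\nabla^2u_C).
\]
Hence $\frac12\tr(\Sigma'\nabla^2u)\ge\kappa'$. Since $\nabla u\in\mathcal U$, we may replace $\Sigma'$ by $\Sigma$. This proves (\ref{limit}).

It remains to make $u$ admissible in (\ref{kappa}). Fix $0<\theta<1$, and let $\xi_0+[0,\theta\ell]$ be concentric with $[0,\ell]$. Replace $u$ by the supremum of its tangent planes at the points of differentiability in a slightly larger compact box. This does not change $u$ on that box, and it gives a Lipschitz convex function on $\R^J$ with $-\nabla u\in\cV$. Now convolve with a smooth kernel of small support. By the convexity of $\cV$ and $Q$, the result $\tilde u$ is admissible and satisfies (\ref{limit}) pointwise on $\xi_0+[0,\theta\ell]$. The function $\theta^{\alpha-2}\tilde u(\xi_0+\theta\xi)$ then shows that $\kappa\ge\theta^\alpha\kappa'$. Letting $\theta\to1$ proves (\ref{goal}).

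\emph{Part 3.} Suppose that $\Phi_L\ge g^*+\gamma'$ on $[0,C\ell]$, and put $F=\nabla L+\lambda^*$. The function $\frac12D^2\operatorname{div}F-a_0|F|$ is at least $\gamma'$ on the box and at least $-a_0|\Lambda|$ everywhere. For a sufficiently small fixed $\delta$, (\ref{ibp}) shows that its convolution with $\rho$ is nonpositive. Evaluate this convolution at the center of the box. The mass of $\rho$ that falls outside the box is $e^{-\Omega(C)}$, so $\gamma'\le e^{-\Omega(C)}$. Thus $\Gamma(C\ell)-g^*\le e^{-\Omega(C)}$. Theorem~\ref{main}, with $\delta=1/10$ and $n$ a small multiple of $C$, completes the proof.

\subsection*{F. Proof of Theorem \ref{phases}}
We first describe $g$ near a nonzero price.

\begin{lma}\label{fading}
Let $\lambda\ge0$ and $\lambda\ne0$. Call $q$ admissible if $q_j\ge0$ whenever $\lambda_j=0$. The restriction of $M$ to the nonnegative quadrant is continuous at $\lambda$. For admissible $q\to0$,
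\[
g(\lambda+q)=g(\lambda)-q\cdot\E x_\lambda-Q(q)+o(|q|^2),
\]
where $Q\ge0$ is convex, continuous and positively homogeneous of degree two. For admissible $q\ne0$, we have $Q(q)>0$ if $q$ is not parallel to $\lambda$, or if $\lambda\cdot P>\varphi_D$.
\end{lma}
\begin{IEEEproof}
Almost surely, two assignments tie at $\lambda$ only if they drop equally many packets and agree at every BS with a positive price. At most one price is zero. Among the tied assignments, $a_\lambda$ uses the least energy at that BS, so it remains the chosen assignment at all nearby nonnegative prices. Bounded convergence gives the continuity of $M$.

\emph{Expansion.} Put $f_{a',a}=c(a)-c(a')+\lambda\cdot(Y(a)-Y(a'))$, which is an affine function of the array $y$. For $t>0$,
\begin{equation}
g(\lambda)-tq\cdot\E x_\lambda-g(\lambda+tq)=\sum_{a'}\E\Big[\bm 1\{a_\lambda=a'\}\max_a\big(-f_{a',a}-tq\cdot(Y(a)-Y(a'))\big)^+\Big].
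\label{rem}
\end{equation}
Fix $a'$, keep $q$ bounded, and group the assignments $a$ by the function $f=f_{a',a}$. A group can contribute only when $0\le f\le O(t)$.

A constant $f$ contributes nothing for small $t$. Indeed, a nonzero constant is a multiple of $\varphi_D$. If $f\equiv0$, the two assignments differ only at the BS with price zero, where $q_j\ge0$ and $a_\lambda$ uses less energy.

Each coordinate of the gradient of $f$ is either zero or one value determined by $a'$. So two distinct nonconstant functions $f$ either have linearly independent gradients or differ by a nonzero multiple of $\varphi_D$. As the densities are bounded, two groups contribute together with probability $O(t^2)$. Replacing the maximum over the groups by their sum therefore changes (\ref{rem}) by $O(t^3)$.

For a single group, choose a variable $y_{j,k}$ that occurs in $f$, and change it to the variable $f/t$. The term becomes $t^2$ times an integral over a bounded interval, averaged over the other variables, with a bounded integrand. This integrand converges pointwise as $t\downarrow0$ and $q\to q_0$. The reason is that the density has one-sided limits, and so do the indicators of feasibility and of $\{a_\lambda=a'\}$, which are defined by finitely many linear inequalities.

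By dominated convergence, (\ref{rem}) divided by $t^2$ has a limit $Q(q_0)$ as $t\downarrow0$ and $q\to q_0$. The convergence is thus uniform on compact sets of admissible $q$, and $Q$ is continuous. Nonnegativity, convexity and homogeneity follow from the left side of (\ref{rem}).

\emph{Positivity.} Suppose that at some array $y>0$ no power constraint is tight, exactly two assignments $a,a'$ are optimal, $f_{a',a}$ is nonconstant, and $q\cdot(Y(a)-Y(a'))\ne0$. Near this array, the integrand in (\ref{rem}) is of order $t$ on a set whose probability is of order $t$. Hence $Q(q)>0$. In the following arrays, every unspecified link has $y_{j,k}>P_j$.

If $\lambda_1,\lambda_2>0$, take $\lambda_1y_{1,1}=\lambda_2y_{2,1}$ small, so that either BS may serve MU 1. If $\lambda_1=0$, take distinct $y_{1,1},y_{1,2}\in(P_1/2,P_1)$ and small $y_{2,1}=y_{2,2}$. The two optimal assignments then place one MU at each BS. The case $\lambda_2=0$ is symmetric. In each case, $Y(a)-Y(a')$ is nonzero and orthogonal to $\lambda$. So $Q(q)>0$ when $q$ is not parallel to $\lambda$.

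Now let $\lambda\cdot P>\varphi_D$. If $\lambda_jP_j>\varphi_D$ for some $j$, take $y_{j,1}=\varphi_D/\lambda_j$, so that serving and dropping MU 1 are tied. Otherwise, both prices are positive, and for small $\epsilon>0$ we take
\[
y_{1,1}=2\epsilon,\qquad y_{1,2}=P_1-\epsilon,\qquad y_{2,1}=(\varphi_D-\lambda_1P_1+3\epsilon\lambda_1)/\lambda_2\in(0,P_2).
\]
Exactly two assignments are optimal. One serves only MU 1, at BS 1. The other serves MU 2 at BS 1 and MU 1 at BS 2. In both constructions, $|\lambda\cdot(Y(a)-Y(a'))|=\varphi_D$. So $Q(\pm\lambda)>0$.
\end{IEEEproof}

We now prove the theorem. For $\lambda\ge0$, we have $g(\lambda)\le g(0)+g_0(\lambda)$. Equality holds if $\lambda\cdot P\le\varphi_D$, because an extra drop then costs at least as much as all the energy used in the slot. The function $g_0$ is positively homogeneous of degree one.

Also, $w^\top\Sigma w>0$ whenever $\lambda^*\ne0$, $w\ge0$ and $w\ne0$. Indeed, $w\cdot Y(a_{\lambda^*})$ is independent of the harvests and is not almost surely constant. It is zero when no link is feasible. It is positive when the only feasible link needs little energy and belongs to a BS with $w_j>0$.

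If $\zeta<0$, then $\lambda^*=0$ and $d(\lambda)\ge|\zeta|\,\lambda\cdot P/\varphi_D$. Part 3 of Theorem~\ref{constants} applies.

If $\zeta=0$, then $g^*=g(0)$, and $\cL^*$ contains $0$ and some $\lambda\ne0$. The function $g$ is constant on any segment from $\lambda$ to another maximizer, so $Q$ vanishes in that direction. By Lemma~\ref{fading}, the segment is parallel to $\lambda$. Hence $\cL^*$ is a segment from $0$ to some $w\ge0$ with $w\ne0$. Part 1 of Theorem~\ref{constants} and Proposition~\ref{explicit} give the claim.

If $\zeta>0$, then $g^*>g(0)$ and $\lambda^*\ne0$. Lemma~\ref{fading} gives (\ref{expand}) with $\beta=2$ and $v=-\E x_{\lambda^*}$. If $\lambda^*\cdot P>\varphi_D$, then $Q$ is positive in every admissible direction. Otherwise, $g$ is affine on the segment from $0$ to $\lambda^*$, so $v\cdot\lambda^*=g^*-g(0)>0$. Then $\cV$ contains no nonzero multiple of $\lambda^*$, and again $Q>0$ on $\cV\setminus\{0\}$. Thus part 2 of Theorem~\ref{constants} applies.

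If $\cV\ne\{0\}$, it contains a coordinate half-axis. Restricting (\ref{kappa}) to this half-axis and using part 2 of Proposition~\ref{explicit} gives $\kappa(\cV,Q)>0$. If $\cV=\{0\}$, concavity gives $d(\lambda^*+q)\ge-v\cdot q\ge a_0|q|$ on $\mathcal Q$ for some $a_0>0$, and part 3 of Theorem~\ref{constants} applies.

\end{document}
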